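\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\def\C{{\mathbf{C}}}
\def\bC{{\mathbf{\overline{C}}}}
\def\Q{{\mathbf{Q}}}
\def\Rea{\mathop{\mathrm{Re}}}
\def\Ima{\mathop{\mathrm{Im}}}
\title{Singular values in holomorphic families
of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

In 1983, Ma\~n\'e, Sad and Sullivan \cite{MSS} and Lyubich \cite{Lyubich}
proved that $J$-stable parameters are dense in every holomorphic family
of rational functions. They used the fact that periodic points and critical
values are roots of polynomials whose coefficients are holomorphic in the
parameter. For transcendental functions this is no longer so.
Solutions of an entire equation $f(z,w)=0$ may disappear at infinity
\cite{Julia}, and Eremenko \cite{E} showed that all of them can do so on
a prescribed compact set of zero capacity. He reports that this problem was
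brought to him by Sokal, in connection with extending Lyubich's results to
transcendental families. Asymptotic values are a more serious
difficulty, because they are not defined by an equation at all.
Their dependence on the parameter was studied in the special case of
Picard exceptional values by Nishino \cite{Nishino} and Eremenko \cite{E}.

In dynamics, the difficulty has been avoided by an assumption.
Eremenko and Lyubich \cite{EL} proved density of stability in
quasiconformal equivalence classes of entire functions with finitely many
singular values. Astorg, Benini and Fagella \cite{ABF} proved it for
{\em natural} families of meromorphic functions with finitely many singular
values; these are families given in advance by a quasiconformal
deformation. They asked how restrictive naturality is, and showed that it
holds locally if the singular values and all their preimages are assumed
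to move holomorphically; see also \cite{FvS}.

We show that no such assumption is needed. If the functions of a
holomorphic family have finitely many singular values for an open set of
parameters, then this is so for all parameters, the number of singular values
is bounded, and the family is natural outside a thin closed set (Theorem~1).
For one-dimensional families a single arc of parameters suffices.
It follows that stability is dense in every holomorphic family of
transcendental functions with finitely many singular values (Theorem~2).
For bounded singular sets this fails completely: there is a
family of {\em hyperbolic} entire functions without a single stable
parameter (Theorem~3). Then we consider arbitrary singular sets, and prove
that they depend on the parameter in the same way as the spectrum of
an operator does (Theorems 4 and 5).
\vspace{.1in}

Let $D$ be a connected complex manifold. A {\em holomorphic family} is a
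holomorphic map $f:\C\times D\to\bC$ such that none of the functions
$f_w=f(.,w)$ is constant.

A point of $\bC$ is a {\em regular value} of a meromorphic function $g$ if
it belongs to a disc $B$ with the following property: for every
$z\in g^{-1}(B)$ there is a holomorphic branch $\varphi:B\to\C$ of $g^{-1}$ with
$\varphi(g(z))=z$. The remaining points are the {\em singular values}. They
form a closed set $S(g)$, the closure of the set of critical and asymptotic
values, and $g$ is a covering over $\bC\backslash S(g)$.
For entire $g$ we have $\infty\in S(g)$. We say that $g$ is of
{\em finite type} if $S(g)$ is finite, and put
$$S(w)=S(f_w),\qquad q(w)=\mbox{card}\,S(w),\qquad
E_p=\{w\in D:q(w)\leq p\}.$$
The family is {\em natural} over an open set $V\subset D$ if
$$f_w=\psi_w\circ g\circ\phi_w^{-1},\qquad w\in V,$$
where $g$ is a fixed meromorphic function, and $\psi_w:\bC\to\bC$ and
$\phi_w:\C\to\C$ are quasiconformal homeomorphisms whose values at each
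point are holomorphic in $w$. Then $S(w)=\psi_w(S(g))$, so $q(w)$ is constant
in $V$. A {\em continuum} is a compact connected set with more than one point.
\vspace{.1in}

{\em Question 1.} Suppose that the functions $f_w$ are of finite type.
How does $S(w)$ depend on $w$?
\vspace{.1in}

\noindent
{\bf Example 1.} For $f(z,w)=(e^{wz}-1)/w$ we have
$S(w)=\{-1/w,\infty\}$ if $w\neq0$, and $S(0)=\{\infty\}$.
\vspace{.1in}

\noindent
{\bf Example 2.} For $f(z,w)=e^z+we^{-z}$ we have
$S(w)=\{\pm2\sqrt{w},\infty\}$. Two critical values merge into an asymptotic
value at $w=0$.
\vspace{.1in}

\noindent
{\bf Example 3.} For $f(z,w)=\cos(z+wz^2)$ we have
$$S(w)=\{1,-1,\infty,\cos(1/(4w))\},\quad w\neq 0,\qquad
S(0)=\{1,-1,\infty\}.$$
So a singular value can have an essential singularity, and the set where
$q(w)$ drops need not be analytic.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em Let $f$ be a holomorphic family. Assume that the set
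of those $w$ for which $f_w$ is of finite type is not of the first category
in $D$, or that $\dim D=1$ and this set contains a continuum.
Then $q(w)$ is bounded in $D$. Let $q$ be its maximum, and
$$U=\{w\in D:q(w)=q\},\qquad Z=D\backslash U.$$

\noindent
$(a)$ The set $U$ is open, dense and connected, and the family is natural
in a neighborhood of each point of $U$. In particular, the singular values are
locally holomorphic functions on $U$, and all $f_w$ with $w\in U$ are
quasiconformally equivalent.

\noindent
$(b)$ If $\lambda$ is a holomorphic map of a connected Riemann surface
to $D$ whose image meets $U$, then $\lambda^{-1}(Z)$ is
totally disconnected.}
\vspace{.1in}

The idea of the proof is that the monodromy of $f_w^{-1}$ cannot change on
a connected set of parameters where $q(w)$ is constant. Such a set is
therefore mapped into one finite-dimensional space of functions, and the
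uniqueness theorem applies. We start from a known semi-continuity property;
compare \cite{Kisaka}.
\vspace{.1in}

\noindent
{\bf Proposition 1.} {\em If $w_k\to w_0$ and $s\in S(w_0)$, then the
spherical distance from $s$ to $S(w_k)$ tends to zero. Consequently the sets
$E_p$ are closed.}
\vspace{.1in}

{\em Proof.} Put $g=f_{w_0}$. If the statement is false, we may assume that
some disc $B$ containing $s$ is disjoint from all $S(w_k)$. Making $B$
smaller, we find $b\in\C$ with $g(b)\notin\overline{B}$. Let $g(z)\in B$.
For large $k$ there is a branch $\varphi_k$ of $f_{w_k}^{-1}$ in $B$ which
sends $f_{w_k}(z)$ to $z$. These branches are univalent and omit $b$, so
they are locally uniformly bounded by Koebe's theorems. A limit $\varphi$ of a
subsequence satisfies $g\circ\varphi={\mathrm{id}}$ and $\varphi(g(z))=z$.
Thus $s$ is a regular value of $g$, a contradiction.
\hfill$\Box$
\vspace{.1in}

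Next we recall the deformation used in \cite{EL} and \cite{GK}.
Let $g=f_{w_0}$ be of finite type, and let
$T=\{t_1,\ldots,t_m\}$ be a finite set containing $S(g)$.
After a fixed fractional-linear transformation of the image, $T\subset\C$.
Choose a point at which $g$ takes a value $y_0\in\C\backslash T$. By the
implicit function theorem, an affine change of $z$ depending holomorphically
on $w$ gives
\begin{equation}\label{norm}
f_w(z)=y_0+z+O(z^2),\qquad z\to 0,
\end{equation}
for all $w$ in a neighborhood $V_0$ of $w_0$. These changes do not affect
naturality.

Choose disjoint closed discs $B_j\subset\C\backslash\{y_0\}$ centered at
$t_j$, and smooth functions $\chi_j$ supported in the interior of $B_j$,
with $\chi_j(t_j)=1$. Put $\Omega=\bC\backslash\bigcup B_j$ and
$$\psi_c(y)=y+\sum_{j=1}^m(c_j-t_j)\chi_j(y).$$
For $c=(c_1,\ldots,c_m)$ in a small polydisc
$\Delta=\Delta_1\times\ldots\times\Delta_m$ centered at $t=(t_1,\ldots,t_m)$,
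this is a quasiconformal diffeomorphism of $\bC$. It is the identity on
$\Omega$ and sends $t_j$ to $c_j$. The Beltrami coefficient of $\psi_c\circ g$
depends holomorphically on $c$ and vanishes in a fixed neighborhood of $0$.
Let $\phi_c:\C\to\C$ be the quasiconformal homeomorphism with this Beltrami
coefficient and with $\phi_c(0)=0$, $\phi_c'(0)=1$.
It depends holomorphically on $c$ by \cite{AB}. The function
$$g_c=\psi_c\circ g\circ\phi_c^{-1}$$
is meromorphic in $\C$, we have $g_t=g$, and $S(g_c)=\psi_c(S(g))$.
Near the origin, $\phi_c(z)$ is holomorphic in $(z,c)$ and
$g_c=g\circ\phi_c^{-1}$. So $g_c$ has the normalization (\ref{norm}), and its
Taylor coefficients at $0$ are holomorphic in $c$. We take $\Delta$ so small that
all this holds in a neighborhood of $\overline{\Delta}$.
\vspace{.1in}

\noindent
{\bf Proposition 2.} {\em Let $E\subset V_0$ be a connected set containing
$w_0$, and $c:E\to\Delta$ a continuous map such that $c(w_0)=t$ and
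$$S(w)\subset\{c_1(w),\ldots,c_m(w)\},\qquad w\in E.$$
Then $f_w=g_{c(w)}$ for all $w\in E$.}
\vspace{.1in}

{\em Proof.} Let $\gamma$ be a loop in $\Omega$ based at $y_0$. For $w\in E$
it has a lift by $f_w$ beginning at $0$; denote its end by $z_\gamma(w)$.
The lift is a compact curve free of critical points, so it persists
under small changes of $w$, and $z_\gamma$ is continuous on $E$.
The set $\{w\in E:z_\gamma(w)=0\}$ is therefore closed in $E$. It is also open,
because by (\ref{norm}) the equation $f_w(z)=y_0$ has no solutions near $0$
except $0$ itself, locally uniformly in $w$. So this set is empty or equals $E$.

Thus the loops in $\Omega$ whose lifts from $0$ are closed are the same for
$f_w$ and for $g$. They are also the same for $g$ and $g_c$, since
$\psi_c$ is the identity on $\Omega$ and $\phi_c(0)=0$.

Fix $w\in E$, and put $c=c(w)$, $C=\{c_1,\ldots,c_m\}$, $X=f_w^{-1}(C)$,
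$X'=g_c^{-1}(C)$. The maps
$$f_w:\C\backslash X\to\bC\backslash C\qquad\mbox{and}\qquad
g_c:\C\backslash X'\to\bC\backslash C$$
are connected coverings. The inclusion of $\Omega$ in $\bC\backslash C$
induces an isomorphism of fundamental groups, so these coverings correspond
to the same subgroup. Hence there is a conformal map
$L$ of $\C\backslash X$ onto $\C\backslash X'$ with $L(0)=0$ and
$f_w=g_c\circ L$. The set $X$ is discrete, so $L$ extends to an injective
meromorphic function in $\C$. By (\ref{norm}),
$$L(z)=\frac{z}{1-\kappa z},\qquad\mbox{where}\quad
2\kappa=f_w''(0)-g_{c(w)}''(0).$$
So $\kappa=\kappa(w)$ is continuous on $E$, and $\kappa(w_0)=0$.

Suppose that $\kappa(w)\neq0$. As $g_c\circ L$ is meromorphic at $1/\kappa$,
the function $g_c$ is rational, and so is $g$. Then
$X'=\phi_c(g^{-1}(T))$ is bounded, uniformly for $c\in\Delta$.
Now $L$ maps $X\cup\{\infty\}$ onto $X'\cup\{\infty\}$, so
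$L(\infty)=-1/\kappa$ belongs to $X'$. We conclude that the non-zero values
of $\kappa$ on $E$ are bounded away from zero. As $E$ is connected,
$\kappa\equiv0$.
\hfill$\Box$
\vspace{.1in}

\noindent
{\bf Proposition 3.} {\em Let $q(w_0)=q<\infty$. Assume that $E_q$ contains
a neighborhood of $w_0$, or that $\dim D=1$ and $E_q$ contains a continuum
passing through $w_0$. Then the family is natural in a neighborhood of $w_0$.}
\vspace{.1in}

{\em Proof.} We use the construction above with $T=S(w_0)$.
By Proposition~1 there is a connected neighborhood $V\subset V_0$ of $w_0$
such that, for $w\in V$, the set $S(w)$ meets each of the $q$ discs
concentric with $\Delta_j$ and of half the radius.
If $w\in V\cap E_q$, then $S(w)$ consists of exactly one point $c_j(w)$ in
each of these discs. By Proposition~1 again, $c=(c_1,\ldots,c_q)$ is
continuous on $V\cap E_q$.

In the first case we shrink $V$ so that $V\subset E_q$, and put $E=V$.
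In the second case let $E\subset V\cap E_q$ be a continuum containing $w_0$;
it exists because a continuum contains arbitrarily small subcontinua through
each of its points. By Proposition~2, $f_w=g_{c(w)}$ for $w\in E$.

Consider the set
$$Y=\{(w,c)\in V\times\Delta:f_w=g_c\}.$$
It is defined by the equality of all Taylor coefficients at $0$, so it is
analytic. If $(w,c)\in Y$ then $S(w)=\{c_1,\ldots,c_q\}$, so $w\in E_q$ and
$c=c(w)$. Thus $Y$ is the graph of the continuous map $c$ over some set $A$, where
$E\subset A\subset V$. The values of $c$ lie in a compact part of $\Delta$, so
the projection $Y\to V$ is proper, and $A$ is analytic by Remmert's theorem
\cite{Chirka}. In both cases $E$ is a set of uniqueness, so $A=V$.
A continuous map of a manifold whose graph is analytic is holomorphic.
So $c$ is holomorphic in $V$, and
$f_w=\psi_{c(w)}\circ g\circ\phi_{c(w)}^{-1}$ there.
\hfill$\Box$
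\vspace{.1in}

{\em Proof of Theorem 1.} First let $\dim D=1$. Denote by $N$ the open set of
those points near which the family is natural and of finite type.

We claim that every continuum $K$ on which $q(w)$ is finite meets $N$.
By Proposition~1 and Baire's theorem, one of the sets $E_p$
contains a non-empty relatively open part of $K$, and hence a continuum
$K'\subset K$. Let $w_0$ be a point at which $q(w)$ attains its maximum on $K'$.
Then $w_0\in N$ by Proposition~3, as claimed.

If the parameters of finite type are not a set of the first category, then some
$E_p$ has interior points, so it contains a continuum. Thus under either
assumption $N$ is not empty. Let $N_0$ be a component of $N$. The function
$q(w)$ has a constant value $q$ on $N_0$, and the closure of $N_0$ in $D$
is contained in $E_q$. The boundary $\partial N_0$ in $D$ is disjoint from $N$,
so by our claim it contains no continuum. Being locally compact, it is
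totally disconnected. A closed totally disconnected subset of a connected surface is
nowhere dense and does not separate it. Therefore
$N_0=D\backslash\partial N_0$ and $E_q=D$. By Proposition~3, every point
with $q(w)=q$ belongs to $N$, so $U=N_0$ and $Z=\partial N_0$.
This proves the boundedness of $q(w)$ and $(a)$ when $\dim D=1$, and
shows that in this case $Z$ is totally disconnected.

Now let the dimension be arbitrary. Some $E_p$ has interior points;
let $q$ be the maximum of $q(w)$ on its interior. As $E_{q-1}$ is closed,
the interior $O$ of the set $\{w:q(w)=q\}$ is not empty. Let $B$ be
a coordinate ball which meets $O$, and $w_1\in B\cap O$. We apply the
one-dimensional result to the intersection of $B$ with a complex line
through $w_1$. On this disc $q(w)$ is bounded and attains its maximum on a
dense set, so the maximum equals $q$. Hence $B\subset E_q$, and the open set
$B\backslash E_{q-1}$ is dense in $B$. So $B\subset\overline{O}$.
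It follows that $\overline{O}$ is open, so $\overline{O}=D$ and $E_q=D$.

Thus $U=D\backslash E_{q-1}$ is open and dense, and the family is locally
natural on $U$ by Proposition~3. Statement $(b)$ is the one-dimensional
result for the family $f_{\lambda(\zeta)}$. By $(b)$, two points of $U$ in a
coordinate ball can be joined in $U$ within the complex line
through them. As $U$ is dense, it is connected.
\hfill$\Box$
\vspace{.1in}

Nishino \cite{Nishino} proved that in an entire family of functions of finite
order, the Picard exceptional value is a meromorphic function of the parameter
as soon as it exists on a set with a finite accumulation point.
Theorem~1 gives a dichotomy of the same kind for functions of finite type,
without restriction on the growth.
\vspace{.1in}

\noindent
{\bf Corollary 1.} {\em Let $D$ be a region in $\C$, and $f$ a holomorphic
family of entire functions of finite type. Then either $f_w$ takes every value in
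$\C$ for all $w$ outside the closed totally disconnected set $Z$, or there
is a meromorphic function $a$ in $D$ such that $f_w$ omits $a(w)$ for every $w$.}
\vspace{.1in}

{\em Proof.} The number of values omitted in $\bC$ is the same for all
$w\in U$. Suppose that it is two. By naturality, the finite omitted value $a(w)$ is
holomorphic in $U$. By Hurwitz's theorem, all limit values of $a$ at a point
$w_0\in Z$ are omitted by $f_{w_0}$, so there are at most two of them.
They form a connected set, because $Z$ does not separate any disc. So $a$
extends to a continuous map $D\to\bC$, and $f_w$ always omits $a(w)$.
Theorem~2 of \cite{E} says that if every $f_w$, for $w$ in a region, omits a finite
value, then this value is holomorphic apart from isolated points where it tends to
infinity. Hence $a$ is holomorphic wherever it is finite.
Near the other points, $1/a$ is holomorphic by Rad\'o's theorem.
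\hfill$\Box$
\vspace{.1in}

We pass to dynamics. Let $J(g)$ be the Julia set of $g$. A parameter $w_0$ is
{\em $J$-stable} if for $w$ in a neighborhood of $w_0$ there are bijections
$h_w:J(f_{w_0})\to J(f_w)$, whose values at each point are holomorphic in $w$,
such that $h_{w_0}={\mathrm{id}}$ and $h_w\circ f_{w_0}=f_w\circ h_w$.
We use the following result of Astorg, Benini and Fagella
\cite[Corollary F]{ABF}, which extends the theorem of Eremenko and Lyubich.
\vspace{.1in}

\noindent
{\bf Theorem A.} {\em In a natural family of transcendental meromorphic
functions of finite type, the $J$-stable parameters are dense.}
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Let $f$ be a holomorphic family which satisfies the
assumption of Theorem~$1$ and contains a transcendental function. Then the
$J$-stable parameters are dense in $D$. In particular, this is so in every
holomorphic family of transcendental meromorphic functions of finite type.}
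\vspace{.1in}

{\em Proof.} The functions $f_w$, $w\in U$, are quasiconformally
equivalent. If they were rational, they would have a common degree, and all their
limits would be rational. So they are transcendental. Now Theorem~A applies in a
neighborhood of each point of the dense set $U$.
\hfill$\Box$
\vspace{.1in}

{\em Remark.} A density theorem for meromorphic families with finite singular set
was stated by Keen and Kotus \cite[Thm. 3.3 of the arXiv version]{KK} as an
adaptation of the rational theory. The argument indicated there treats the singular
values as holomorphic functions of the parameter. Theorem~1 shows that this
is legitimate on $U$, and Example 3 shows what can happen on $Z$.
\vspace{.1in}

With infinitely many singular values, stability need not be dense even in a
natural family \cite{ABF}. But in a natural family the loss of stability is
always caused by the orbits of singular values \cite{ABF2}, and hyperbolic
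entire functions are always stable \cite{RS}. Our next theorem shows that these
statements break down for general holomorphic families. So does the criterion of
\cite{Lyubich,MSS} that a family is stable if its cycles do not change
their type.
\vspace{.1in}

\noindent
{\bf Theorem 3.} {\em Let $D$ be the unit disc. There is a holomorphic family
$f_w=A+wB$, $w\in D$, of transcendental entire functions with the following
properties.

\noindent
$(a)$ The finite singular values of $f_w$ lie in $\{|y|\leq1\}$, and the disc
$\{|z|<2\}$ is attracted to a fixed point. All other cycles of $f_w$ are
repelling.

\noindent
$(b)$ No parameter $w\in D$ is $J$-stable.}
\vspace{.1in}

{\em Proof.} Let $\Pi=\{z:\Rea z>0,\ |\Ima z|<\pi\}$. There are an entire function
$H$ and a constant $M$ such that $|H(z)-\exp(e^z)|\leq M$ in $\Pi$, and
$|H(z)|\leq M$ outside $\Pi$; see \cite[Part III, Problems 158--160]{PS}.
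Let $(w_j)_{j\geq1}$ be a dense sequence of distinct points in $D$.
Put $\Pi_j=\Pi+4\pi ij$, and
$$f_w(z)=\sum_{j=1}^\infty\tau_j(w)H(z-4\pi ij),\qquad
\tau_j(w)=\eta\,2^{-j}(w-w_j),$$
where $0<\eta\leq e^{-20}$ and $2\eta M\leq1/10$. The series converges
uniformly on compact sets. We have $|f_w|\leq1/10$ outside the disjoint
half-strips $\Pi_j$, and
\begin{equation}\label{strip}
f_w(z)=\tau_j(w)\exp(e^z)+r_j(z,w),\quad|r_j|\leq1/10,\qquad z\in\Pi_j.
\end{equation}
At most one $\tau_j(w)$ vanishes, so $f_w$ is transcendental.

Suppose that $|f_w(z)|\geq1$. Then $z\in\Pi_j$ for some $j$, and the first term in
(\ref{strip}) has modulus at least $9/10$. As $|\tau_j|\leq e^{-20}$,
we obtain $\Rea e^z>19$. So $\Rea z>2$ and $|\Ima z-4\pi j|<\pi/2$, and the disc
of radius $1$ centered at $z$ lies in $\Pi_j$. By Cauchy's estimate,
\begin{equation}\label{exp}
|f_w'(z)|\geq19\cdot\frac{9}{10}-\frac1{10}=17.
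\end{equation}
Therefore every germ of $f_w^{-1}$ can be continued along every smooth curve in
$\{1<|y|<\infty\}$, and this region contains no singular values.
The disc $\{|z|<2\}$ does not meet the half-strips, so $f_w$ maps it into
$\{|z|\leq1/10\}$, and it is attracted to a fixed point. All other cycles lie in
$\{|z|\geq2\}$, and they are repelling by (\ref{exp}). This proves $(a)$.

If $z$ is a finite point of $J(f_w)$, then $|z|\geq 2$ and $|f_w(z)|\geq2$,
so $z$ belongs to one of the $\Pi_j$. By (\ref{strip}),
$J(f_{w_j})$ does not meet $\Pi_j$. On the other hand, if $w\neq w_j$ then
$\Pi_j$ contains a point $z$ with $|f_w(z)|>1$. Join $f_w(z)$ to a finite point of
$J(f_w)$ by a smooth curve in $\{1<|y|<\infty\}$. The lift of this curve beginning
at $z$ cannot leave $\Pi_j$, and it ends in $J(f_w)$. So $J(f_w)$ meets $\Pi_j$.

Suppose that the maps $h_w$ exist for $w$ in some disc $V\subset D$. Choose
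$w_j\in V$ and $w'\in V\backslash\{w_j\}$, and let $x$ be a point with
$h_{w'}(x)\in\Pi_j$. The set $\{h_w(x):w\in V\}$ is connected and lies in the union of the
half-strips, so it lies in $\Pi_j$. Then $h_{w_j}(x)\in J(f_{w_j})\cap\Pi_j$,
which is impossible.
\hfill$\Box$
\vspace{.1in}

{\em Question 2.} What remains of the holomorphic dependence of singular values
when there are infinitely many of them?
\vspace{.1in}

From now on we suppose that no $f_w$ is fractional-linear.
The difficulty with asymptotic values is that they are not the values of $f$ on
an analytic set. We approximate them by the values of $f$ on the hypersurfaces
$zf'_w(z)=\epsilon$. The relation between singular values and small values of
$zf'(z)$ for a single function is known; see \cite{RS}. We need it uniformly in $w$.

Fix $w_0\in D$, and shift the origin in the $z$-plane so that $f_{w_0}(0)$ is
finite and $f_{w_0}'(0)\neq0$. There are a connected neighborhood $V$ of $w_0$ and
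positive numbers $\delta,\epsilon_0,R$ with the following properties.
For $w\in V$, the function $f_w$ is finite and satisfies
$|f_w'|\geq\epsilon_0/\delta$ in $|z|\leq\delta$, and it is not
injective in $|z|<R$. For $0<|\epsilon|<\epsilon_0$ put
$$W_\epsilon=\{(z,w):w\in V,\ |z|>\delta,\ f_w(z)\neq\infty,\
zf_w'(z)=\epsilon\}.$$
The equation $zf_w'(z)=\epsilon$ has no solutions with $|z|=\delta$,
and for each $w$ its solutions are isolated.
\vspace{.1in}

\noindent
{\bf Proposition 4.} {\em $(i)$ If $(z,w)\in W_\epsilon$, then $f_w$ has a
singular value within the distance $4(1+R/\delta)|\epsilon|$ from $f_w(z)$.

\noindent
$(ii)$ If $w\in V$ and $s\in S(w)\cap\C$, then there are non-zero
$\epsilon_k\in\Q(i)$ and points $(z_k,w)\in W_{\epsilon_k}$ such that
$\epsilon_k\to0$ and $f_w(z_k)\to s$.}
\vspace{.1in}

{\em Proof.} $(i)$ Otherwise there is a branch $\varphi$ of $f_w^{-1}$ in the disc of
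radius $4(1+R/\delta)|\epsilon|$ centered at $y=f_w(z)$, with $\varphi(y)=z$.
As $|\varphi'(y)|=|z/\epsilon|$, the image of $\varphi$ contains, by Koebe's theorem,
the disc of radius $(1+R/\delta)|z|\geq|z|+R$ centered at $z$. Then $f_w$ is
injective in the disc of radius $R$ centered at $0$, contrary to our choice of $R$.

$(ii)$ Otherwise there are a disc $B\subset\C$ centered at $s$ and $\eta>0$ such that
$zf_w'(z)$ takes no non-zero value from $\Q(i)$ of modulus less than $\eta$ on the open set
$f_w^{-1}(B)\cap\{|z|>\delta\}$. The function $zf_w'(z)$ is not constant, so it is
an open map, and $|zf_w'(z)|\geq\eta$ on this set. Together with the estimate in
$|z|\leq\delta$, this gives
$$\frac1{|f_w'(z)|}\leq C(1+|z|),\qquad z\in f_w^{-1}(B),$$
with a constant $C$. So every germ $\varphi$ of $f_w^{-1}$ over $B$ satisfies
$|\varphi'|\leq C(1+|\varphi|)$. By Gronwall's inequality it stays bounded
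under continuation along a segment in $B$, and it meets no critical points.
Thus it extends to $B$, and $s$ is a regular value, a contradiction.
\hfill$\Box$
\vspace{.1in}

A closed subset $\Sigma$ of a two-dimensional complex manifold has the
{\em local maximum property} if the following holds in local coordinates
near every point: for each small closed ball $K$ and each polynomial $P$,
the inequality $|P|<1$ on $\partial K\cap\Sigma$ implies that $|P|\leq1$ on
$K\cap\Sigma$. This is equivalent to local pseudoconvexity of the complement of
$\Sigma$. It is the property which defines analytic multifunctions, such as the
spectrum of a holomorphic family of operators \cite{Slod,Aupetit}.
\vspace{.1in}

\noindent
{\bf Theorem 4.} {\em Let $\dim D=1$, and let $f$ be any holomorphic family
which contains no fractional-linear function. Then the closure $\Sigma$ of the set
$\{(w,s):s\in S(w)\}$ in $D\times\bC$ has the local maximum property.}
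\vspace{.1in}

{\em Proof.} After a fractional-linear transformation of the image, we may work
with a ball $K\subset V\times\C$. Suppose that $|P|<1$ on $\partial K\cap\Sigma$,
but $|P|>1$ at some point of $K\cap\Sigma$. This point is interior to $K$, so we may
take it in the form $(w_1,s)$ with $s\in S(w_1)$.

Put $\Psi(z,w)=(w,f_w(z))$. By $(i)$ and compactness, $|P|<1$ on
$\Psi(W_\epsilon)\cap\partial K$ for all sufficiently small $\epsilon$. By $(ii)$, for one
such $\epsilon$ we have $|P\circ\Psi|>1$ at some point of the closed set
$X=W_\epsilon\cap\Psi^{-1}(K)$. If $\sigma>0$ is small, the function
$$v=|P\circ\Psi|\,(\delta/|z|)^\sigma$$
also exceeds $1$ at this point. It tends to zero as $z\to\infty$ on $X$, and it is
less than $1$ over $\partial K$. So $v$ attains its maximum on a non-empty compact
set lying over the interior of $K$. But $\log v$ is subharmonic on the analytic curve
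$W_\epsilon$, so this compact set is open in $W_\epsilon$. This is impossible,
as there are no compact analytic curves in $\C^2$.
\hfill$\Box$
\vspace{.1in}

By Example 3, the fibers of $\Sigma$ may be much larger than the sets $S(w)$.
When the singular values are bounded, we can obtain information on the sets
$S(w)$ themselves. We denote by $u^*$ the upper semi-continuous regularization of $u$.
Pluripolarity is understood locally.
\vspace{.1in}

\noindent
{\bf Theorem 5.} {\em Let $f$ be a holomorphic family of non-linear entire
functions, such that the sets $S_0(w)=S(w)\backslash\{\infty\}$ are uniformly bounded on
compact subsets of $D$. Let $\Phi$ be a plurisubharmonic function in $\C^m$
with $e^\Phi$ continuous, and
$$u(w)=\max\{\Phi(s_1,\ldots,s_m):s_1,\ldots,s_m\in S_0(w)\}.$$
Then $u^*$ is plurisubharmonic or identically $-\infty$, and $u=u^*$ outside a
pluripolar set.}
\vspace{.1in}

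{\em Proof.} The statement is local, so we work in $V$, which we take
relatively compact in $D$. For $\sigma>0$ and
$\epsilon=(\epsilon_1,\ldots,\epsilon_m)$ with $0<|\epsilon_j|<\epsilon_0$, put
$$v_{\epsilon,\sigma}(w)=\sup\Bigl\{\Phi(f_w(z_1),\ldots,f_w(z_m))
-\sigma\sum_{j=1}^m\log\frac{|z_j|}{\delta}:\ (z_j,w)\in W_{\epsilon_j}\Bigr\},$$
where the supremum of the empty set is $-\infty$. By $(i)$, the values
$f_w(z_j)$ lie in a fixed compact set, so all these functions have a common upper bound.

For a real number $b$, only the points $z_j$ in some fixed disc contribute to
$\max(v_{\epsilon,\sigma},b)$. Given $w_1\in V$, enlarge this disc so that there are no
solutions of the equations $zf_{w_1}'(z)=\epsilon_j$ on its boundary. For $w$ near $w_1$,
the admissible points $z_j$ in the disc are then the roots of monic polynomials with
coefficients holomorphic in $w$. So $\max(v_{\epsilon,\sigma},b)$ is continuous.
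Outside a proper analytic set, it is locally the maximum of finitely many
plurisubharmonic functions. Therefore it is plurisubharmonic. Letting
$b\to-\infty$, we see that $v_{\epsilon,\sigma}$ is plurisubharmonic or
identically $-\infty$.

For $k>1/\epsilon_0$, let $u_k$ be the supremum of the countably many functions
$v_{\epsilon,\sigma}$ with rational $\sigma>0$, $\epsilon_j\in\Q(i)$ and
$0<|\epsilon_j|<1/k$. By the theorem of Bedford and Taylor on negligible sets
\cite{BT}, $u_k^*$ is plurisubharmonic or identically $-\infty$, and
$u_k=u_k^*$ outside a pluripolar set. Statement $(ii)$, with $\sigma\to0$, gives
$u\leq u_k$. Statement $(i)$ and the uniform continuity of $e^\Phi$ on compact sets give
$e^{u_k}\leq e^u+\eta_k$ in $V$, with constants $\eta_k\to0$. So $u_k$ decreases to
$u$, and $u_k^*$ decreases to $u^*$. This proves the theorem.
\hfill$\Box$
\vspace{.1in}

For analytic multifunctions, the statements below go back to Oka, Nishino and
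Yamaguchi; see \cite[Ch. VII]{Aupetit}. They do not apply directly to $S_0(w)$,
which is only known to be lower semi-continuous.
\vspace{.1in}

\noindent
{\bf Corollary 2.} {\em Let $f$ be as in Theorem~$5$.

\noindent
$(a)$ If $S_0(w)$ has zero logarithmic capacity for all $w$ in a
non-pluripolar set, then it has zero capacity for every $w\in D$.

\noindent
$(b)$ If $f_w$ is of finite type for all $w$ in a non-pluripolar set,
then the conclusion of Theorem~$1$ holds, and $Z$ is an analytic hypersurface or is empty.
If the family contains a transcendental function, then $J$-stable parameters are
dense.}
\vspace{.1in}

{\em Proof.} Let $d_m$, $m\geq 2$, be the function $u$ corresponding to
$$\Phi=\frac{2}{m(m-1)}\sum_{j<k}\log|s_j-s_k|.$$
The sequence $d_m(w)$ decreases to the logarithm of the capacity of $S_0(w)$.
The sequence $d_m^*$ decreases to a function which is plurisubharmonic or
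identically $-\infty$. The second limit majorizes the first, and they agree outside a
pluripolar set. This gives $(a)$.

Since $\infty\in S(w)$, we have $E_m=\{w:d_m(w)=-\infty\}$. So for $m\geq2$
the set $E_m$ is either pluripolar or equal to $D$, while $E_1$ is empty.
Under the assumption of $(b)$, some $E_m$ equals $D$. Then Theorems 1 and 2 apply, and
$Z=E_{q-1}$ is closed and pluripolar. The coefficients of the polynomial
$$p_w(y)=\prod_{s\in S_0(w)}(y-s),\qquad w\in U,$$
are holomorphic in $U$ and locally bounded in $D$, so they extend
holomorphically to $D$. By Proposition~1, $S_0(w)$ consists of roots of $p_w$ for
every $w\in D$. If $p_{w_0}$ has a multiple root, then $w_0\in Z$.
If not, the roots of $p_w$ are holomorphic near $w_0$, and we apply Proposition~2,
with $T$ consisting of $\infty$ and the roots of $p_{w_0}$. It shows that $q(w)$ is constant
near $w_0$, so $w_0\in U$. Thus $Z$ is the zero set of the discriminant of $p_w$.
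\hfill$\Box$
\vspace{.1in}

Two questions remain open. Theorem~1 is an analog of Julia's theorem that the
exceptional set of an entire equation contains no continuum, while Corollary~2 corresponds
to its improvement by Lelong and Tsuji in terms of capacity (see \cite{E}).
We do not know whether, for unbounded singular values, the continuum in Theorem~1
can be replaced by a set of positive capacity, or whether $Z$ always has zero capacity.
We also do not know whether, for entire functions of infinite type, an exceptional
value which exists on an open set of parameters must extend
meromorphically to $D$.

\end{document}
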